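\documentclass[a4paper,UKenglish,cleveref]{lipics-v2021}
\nolinenumbers
\hideLIPIcs
\usepackage{mathtools}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\Res}{\R_{\exp,\sin}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\dz}[1]{[\![#1]\!]}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{First-Order Verification of Linear Dynamical Systems via O-Minimality Modulo One}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{First-Order Verification of Linear Dynamical Systems}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Logic and verification}
\keywords{Linear dynamical systems, o-minimality, quantifier elimination, robustness}

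\begin{document}
\maketitle

\begin{abstract}
A linear dynamical system (LDS) moves a state $s$ along the trajectory $M^ns$ or $e^{At}s$.
Exact verification of LDS is open already for reachability, and undecidable for slightly richer properties.
O-minimality has been used to decide several robust variants of reachability, one problem at a time.
We show that \emph{every} first-order property of LDS is decidable up to an arbitrarily small tolerance.
There is no restriction on the dimension, the eigenvalues, the number of systems or the alternation of quantifiers, and quantifiers over times and states are unbounded.
This result uses Schanuel's conjecture, of which a proof has just been announced.
It rests on an unconditional theorem: every o-minimal expansion of the real field, equipped with the distance to the nearest integer, admits approximate quantifier elimination.
In particular, the full first-order theory of $\langle\R;+,\cdot,<,\Z\rangle$ is decidable up to an arbitrarily small tolerance in the predicate $\Z$ alone.
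We also compute the safety margin of any finite family of commuting matrices, and decide robust safety exactly when the matrices are all diagonalisable or all unipotent.
\end{abstract}

\section{Introduction}

A linear dynamical system (LDS) is specified by a square matrix.
In discrete time a matrix $M$ sends the state $s$ to $M^ns$ in $n$ steps, and in continuous time a matrix $A$ sends it to $e^{At}s$.
The basic decision problem is \emph{reachability}: does $M^ns$ lie in a given semialgebraic set $T$ for some $n$?
For hyperplanes and halfspaces this amounts to the Skolem and Positivity Problems of linear recurrence sequences.
Preprints of December 2026 \cite{baccetti,hejian,jianhe}, building on \cite{vojta}, decide the former in general and the latter for simple sequences.
By \cite{power}, this settles reachability for diagonalisable $M$.
With repeated eigenvalues the problem remains open, and a solution would resolve old questions in Diophantine approximation already at order six \cite{ow}.

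Just beyond reachability lies undecidability.
No algorithm can tell whether some point of a semialgebraic set visits $T$ a prescribed number of times \cite{multiple}.
Nor can one decide reachability for a loop that chooses among several commuting updates \cite{bell}.
Both proofs encode Hilbert's tenth problem, so progress in number theory will not remove these obstacles.

A different approach is to allow small perturbations.
Karimov \cite{karimov} showed that for any $M$, bounded semialgebraic $S$ and semialgebraic $T$, one can decide whether some neighbourhood of $S$ avoids $T$ forever, and approximate the largest safe radius.
His Decomposition Method factors $M$ into a scaling $C$ and a rotation $D$.
By o-minimality the sets $C^{-n}T$ converge, and by Kronecker's theorem the powers of $D$ are recurrent.
He argues that this mechanism also underlies earlier dimension-free results, among them \cite{akshay,invariants,pseudo}.
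How far does it reach?
These results concern one matrix and one time variable.
With two time variables there is no limit set to pass to, and exact verification is close to undecidability.

The answer given in this paper is that it reaches all of first-order logic.
A \emph{trajectory formula} has real variables, and time variables that range over $\N$.
Its atoms are
\begin{itemize}
\item semialgebraic conditions on the real variables,
\item inequalities $a\cdot n\le b$ on the time variables, with integer coefficients, and
\item \emph{transitions} $y=M_1^{n_1}\cdots M_r^{n_r}x$ and $y=e^{At}x$.
\end{itemize}
Here $x,y$ are tuples of real variables, $t$ is a real variable, the matrices have real algebraic entries, and $M_1,\ldots,M_r$ commute.
Matrices in different transitions need not be related.
Atoms are combined by $\land$, $\lor$ and unbounded quantifiers over both sorts.
Negation would add nothing, since $y\ne M^nx$ can be written as $\exists z\,(z=M^nx\land z\ne y)$.
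The logic expresses all the exact problems above.
It also expresses termination from every point of a set, linear temporal logic, sequences of non-commuting loops, and comparisons between trajectories.
An example is
\[
\forall s\in S\ \forall n\ \exists m>n\ \exists y,z\colon\quad y=M^ns\ \land\ z=M^ms\ \land\ (y,z)\in T.
\]

For $\varepsilon\ge0$, the \emph{relaxation} $\varphi_\varepsilon$ of $\varphi$ allows each transition to start from any $x'$ with $\Vert x'-x\Vert\le\varepsilon\Vert x\Vert$ in place of $x$.
Nothing else changes: times remain natural numbers, and semialgebraic conditions are read exactly.
Thus $\varphi_0$ is $\varphi$, and $\varphi_\varepsilon$ weakens as $\varepsilon$ grows.

\begin{theorem}
\label{thm:main}
Assume Schanuel's conjecture.
There is an algorithm that, given a trajectory sentence $\varphi$ and rationals $0\le\varepsilon<\varepsilon'$, correctly asserts one of the statements ``$\varphi_\varepsilon$ is false'' and ``$\varphi_{\varepsilon'}$ is true''.
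\end{theorem}

Hence the threshold $\inf\{\varepsilon\colon\varphi_\varepsilon\text{ is true}\}$, when finite, can be approximated from both sides.
By narrowing the gap we can also decide $\varphi_\varepsilon$ exactly for every rational $\varepsilon$ other than the threshold.
When $\varphi$ describes a violation of a specification, the algorithm either proves the specification under all perturbations of size $\varepsilon$, or shows that perturbations of size $\varepsilon'$ break it.
A proof of Schanuel's conjecture, with a Lean formalisation, was announced in December 2026 \cite{schanuel}.
It has not been refereed, so we keep the hypothesis visible.

\Cref{thm:main} comes from an unconditional statement about arithmetic.
Let $\Sb$ be an o-minimal expansion of the real field.
A \emph{mixed formula} is built from formulas of $\Sb$ and atoms $\Int(y)$, read as $y\in\Z$, using $\land,\lor,\exists,\forall$.
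Every formula of $\langle\Sb,\Z\rangle$ is equivalent to a mixed one, because $y\notin\Z$ means $\exists p\,(\Int(p)\land p<y<p+1)$.
Write $\psi^\delta$ for $\psi$ with $\Int(y)$ read as ``$y$ is at distance at most $\delta$ from $\Z$''.

\begin{theorem}
\label{thm:arith}
Let $\Sb$ be an o-minimal expansion of the real field with a decidable theory.
There is an algorithm that, given a mixed sentence $\psi$ and rationals $0\le\delta<\delta'<1/2$, correctly asserts one of the statements ``$\psi^\delta$ is false'' and ``$\psi^{\delta'}$ is true''.
\end{theorem}

The idea is to replace the limit set of \cite{karimov} by a finite \emph{net}.
We show that a definable curve, reduced modulo~$1$, is close to a bounded number of points that depend definably on the parameters of the curve.
A quantifier can then be replaced by a finite conjunction or disjunction over those points.

Our third result returns to safety.
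For commuting $M_1,\ldots,M_r$ and $n\in\N^r$, write $\bM^n=M_1^{n_1}\cdots M_r^{n_r}$.
Let $B(S,\varepsilon)$ be the set of points at distance less than $\varepsilon$ from $S$.

\begin{theorem}
\label{thm:safety}
Assume Schanuel's conjecture.
Let $M_1,\ldots,M_r$ be commuting real algebraic matrices, let $S,T$ be non-empty semialgebraic sets with $S$ bounded, and let
\[
\mu=\sup\,\{\varepsilon\ge0\colon \bM^nB(S,\varepsilon)\cap T=\varnothing\text{ for all }n\in\N^r\}.
\]
Then $\mu$ can be computed to arbitrary precision.
If the matrices are all diagonalisable or all unipotent, it is decidable whether $\mu=0$.
For unipotent matrices Schanuel's conjecture is not needed.
\end{theorem}

Exact safety is undecidable for commuting unipotent matrices, so here robustness turns an undecidable problem into a decidable one.
In \Cref{sec:other} we show that the gaps in \Cref{thm:main,thm:arith} cannot be closed, and that the tolerance cannot be allowed to shrink at infinity.
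We do not decide exact reachability or Positivity.
We also leave open whether $\mu=0$ is decidable for all commuting families.

\paragraph*{Related work}

For $r=1$, the conclusions of \Cref{thm:safety} hold unconditionally and for every matrix \cite{karimov}.
The separation of scaling from rotation in \Cref{sec:linalg} follows \cite{invariants,karimov}.

The two-sided form of \Cref{thm:main,thm:arith} is that of the $\delta$-decision procedures of Gao, Avigad and Clarke \cite{gao}.
Those allow arbitrary computable functions, but require all quantifiers to be bounded, and so cannot speak about an infinite time horizon.

Peterzil and Starchenko described the closure of a definable set in a torus \cite{ps1} and studied Hausdorff limits of definable families \cite{ps2}.
Density of a single curve in a coset of a subtorus, which we reprove, is contained in their work; see also Boshernitzan \cite{bosh}.
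To eliminate quantifiers we need a version that is effective, and definable in the parameters.
Refining until every character is either nearly constant or rapidly oscillating is a familiar device, used for instance by Green and Tao \cite{gt}.
The closest logical analogue that we know is Hrushovski's quantifier elimination, in continuous logic, for finite fields with an additive character \cite{hrushovski}.

\section{Preliminaries}

\subsection{Notation and conventions}

We write $\Vert\cdot\Vert$ for the Euclidean norm and the associated matrix norm, and put $\ee(y)=e^{2\pi iy}$.
For $y\in\R$, let $\dz y$ be the distance from $y$ to $\Z$.
For $y\in\R^r$, let $\dz y=\max_i\dz{y_i}$.
Two sets $X,Y\subseteq\R^r$ are \emph{$\delta$-close modulo~$1$} if for each point $x$ of either set there is a point $y$ of the other with $\dz{x-y}\le\delta$.

For $K\subseteq\R^r$, let $K^\perp$ be its orthogonal complement.
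A subspace is \emph{rational} if it is spanned by rational vectors, and $\hull(K)$ is the least rational subspace containing $K$.
By Kronecker's theorem, for any subspace $V$ the closure of $V+\Z^r$ is $\hull(V)+\Z^r$.

\subsection{Logical theories}

\emph{Definable} means definable without parameters, unless we say otherwise.
An expansion $\Sb$ of the ordered field $\R_0=\langle\R;0,1,<,+,\cdot\rangle$ is \emph{o-minimal} if every subset of $\R$ definable with parameters is a finite union of points and intervals.
We use three standard facts \cite{vdd}.
\begin{itemize}
\item A function of one variable that is definable with parameters is $C^2$ outside a finite set.
\item In a definable family of finite sets, the cardinalities are bounded.
\item From a formula defining a family of sets, one can compute a formula defining a function that picks a point in each non-empty member (\emph{definable choice}).
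\end{itemize}

The structure $\R_0$ is o-minimal and has a decidable theory; its definable sets are called \emph{semialgebraic}.
Let $\Res$ be its expansion by the exponential function and the restriction of sine to $[0,1]$.
This structure defines $\pi$, as well as sine and cosine on each bounded interval with rational endpoints.
It is o-minimal \cite{vddm}.
Schanuel's conjecture states that $\Q(z_1,\ldots,z_k,e^{z_1},\ldots,e^{z_k})$ has transcendence degree at least $k$ whenever $z_1,\ldots,z_k\in\mathbb C$ are linearly independent over $\Q$.
We use two of its consequences.
The theory of $\Res$ is decidable \cite{mw,macintyre}, and $\Q$-linearly independent logarithms of algebraic numbers are algebraically independent.

\subsection{Linear algebra}
\label{sec:linalg}

Let $M$ be a real algebraic $d\times d$ matrix.
Let $\Pi_\lambda$ be the projection onto the generalised eigenspace of $\lambda$, with $\Pi_0=0$ if $M$ is invertible, and let $J=M-\sum_\lambda\lambda\Pi_\lambda$.
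These matrices are computable polynomials in $M$, and $J^d=0$.
Write each non-zero eigenvalue as $\lambda=\rho_\lambda\ee(\theta_\lambda)$ with $\rho_\lambda>0$ and $|\theta_\lambda|\le1/2$.
Put $U_\lambda(t)=\sum_{j<d}\binom tj(J/\lambda)^j$, so that $U_\lambda(t+t')=U_\lambda(t)U_\lambda(t')$.
For $t>-1/2$, let $[t]$ be the nearest integer to $t$, with ties rounded up.
For real tuples $\alpha,\beta$ indexed by the non-zero eigenvalues, define the complex matrices
\begin{align*}
F_M(t,\alpha)&=M^{[t]}\Pi_0+\sum_{\lambda\ne0}\rho_\lambda^t\,\ee(\alpha_\lambda)\,U_\lambda(t)\Pi_\lambda,\\
E_M(\tau,\beta)&=\Pi_0+\sum_{\lambda\ne0}\rho_\lambda^\tau\,\ee(\beta_\lambda)\,U_\lambda(\tau)\Pi_\lambda.
\end{align*}
Since $M^{[t]}\Pi_0=0$ for $t\ge d$, the restriction of $F_M$ to $\Vert\alpha\Vert_\infty\le1$ is definable in $\Res$.
The binomial theorem gives $M^n=F_M(n,n\theta)$.
Hence for $n\in\N$ and $|\tau|<1/2$,
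\begin{equation}
\label{eq:interp}
F_M(n+\tau,\alpha)=M^nE_M(\tau,\beta)\qquad\text{whenever }\alpha\equiv n\theta+\beta\pmod1.
\end{equation}
The matrix $E_M(\tau,\beta)$ is a polynomial in $M$, and it tends to $I$ at a computable rate as $(\tau,\beta)\to0$.
So a small error in the time or the phases has the same effect as a small relative error in the initial state, \emph{uniformly in $n$}.

For a flow, let $\Pi_\lambda$ and $J$ be those of $A$, and put $\theta_\lambda=\im(\lambda)/(2\pi)$.
Define $F_A(t,\alpha)=\sum_\lambda e^{t\re\lambda}\ee(\alpha_\lambda)e^{tJ}\Pi_\lambda$.
Then
\begin{equation}
\label{eq:flow}
F_A(t,\alpha)=e^{At}\sum_\lambda\ee(\beta_\lambda)\Pi_\lambda\qquad\text{whenever }\alpha\equiv t\theta+\beta\pmod1.
\end{equation}

\section{O-minimality modulo one}

In this section we prove \Cref{thm:arith}.
We first study a single curve, then a definable family of curves, and finally arbitrary formulas.

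\subsection{A Kronecker theorem for curves}
\label{sec:curves}

Fix $r\ge1$ and a rational $\delta\in(0,1/2)$.
Compute $N\ge1$ such that $(1-4\delta^2)^N\le c/2$, where $c=(2N+1)^{-r}$.
Put
\[
L=\{-N,\ldots,N\}^r,\qquad R=8/c.
\]
Let $I$ be an open interval, possibly unbounded.
A curve $\gamma\colon I\to\R^r$ is \emph{regular} if it is $C^2$ and, for all $\ell,m\in L$, each of the functions
\[
\ell\cdot\gamma',\qquad|\ell\cdot\gamma'|-|m\cdot\gamma'|,\qquad(\ell\cdot\gamma'')(m\cdot\gamma')-(\ell\cdot\gamma')(m\cdot\gamma'')
\]
has constant sign (negative, zero or positive) on $I$.
By o-minimality, a curve definable with parameters becomes regular on each remaining interval once finitely many points are removed.
The \emph{variation} $\var_\ell(I)\in[0,\infty]$ is the length of the interval $\{\ell\cdot\gamma(t)\colon t\in I\}$.

\begin{lemma}
\label{lem:hit}
Let $\gamma$ be regular on $I$ and let $y\in\R^r$.
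Suppose that for each $\ell\in L$, either $\var_\ell(I)\ge R$, or $\dz{\ell\cdot(\gamma(t)-y)}\le1/4$ for all $t\in I$.
Then $\dz{\gamma(t)-y}<\delta$ for some $t\in I$.
\end{lemma}
\begin{proof}
We use a peaked trigonometric polynomial, as in the classical analytic proofs of Kronecker's theorem.
Let
\[
P(z)=\prod_{i=1}^r\cos^{2N}(\pi z_i)=\sum_{\ell\in L}c_\ell\,\ee(\ell\cdot z).
\]
The $c_\ell$ are non-negative and sum to $1$.
The largest is $c_0$, so $c_0\ge c$.
If $\dz z\ge\delta$, then $P(z)\le\cos^{2N}(\pi\delta)\le(1-4\delta^2)^N\le c/2$.
It therefore suffices to find $t$ with $P(\gamma(t)-y)>c/2$.

Call $\ell$ \emph{fast} if $\var_\ell(I)\ge R$.
For every other $\ell$, the real part of $\ee(\ell\cdot(\gamma(t)-y))$ is non-negative on $I$.
As $0$ is not fast, these terms together contribute at least $c$ to $P(\gamma(t)-y)$.
If no $\ell$ is fast we are done.

Otherwise, by regularity there is a fast $m$ with $0<|m\cdot\gamma'|\le|\ell\cdot\gamma'|$ on $I$ for all fast $\ell$.
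Reparametrise $\gamma$ by $u=m\cdot\gamma(t)$, and restrict $u$ to a compact interval $U$ of length $R/2$.
For fast $\ell$, consider $h=\ell\cdot(\gamma-y)$ as a function of $u$.
Its derivative is $(\ell\cdot\gamma')/(m\cdot\gamma')$, which is monotone and has absolute value at least $1$.
Integration by parts gives van der Corput's bound
\[
\Bigl|\int_U\ee(h(u))\,du\Bigr|\le\frac1{2\pi}\Bigl(2+\int_U\bigl|(1/h')'\bigr|\,du\Bigr)\le\frac3{2\pi}<1.
\]
So the mean of $P(\gamma-y)$ over $U$ is at least $c-2/R=3c/4$.
\end{proof}

The following consequence is a special case of \cite{ps1}.
We will need it in \Cref{sec:safety}.

\begin{corollary}
\label{cor:curve}
Let $\gamma\colon(0,1)\to\R^r$ be definable with parameters in an o-minimal structure.
Suppose that for each $\ell\in\Z^r$, as $t\to0$, the function $\ell\cdot\gamma(t)$ tends either to $\pm\infty$ or to an integer.
Then $\inf_t\dz{\gamma(t)}=0$.
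\end{corollary}
\begin{proof}
For every $\delta$, \Cref{lem:hit} applies with $y=0$ on a short enough interval $(0,t_0)$.
\end{proof}

For a fixed $K\subseteq L$, the distance from $z$ to $K^\perp$ is at most a computable constant times $\max_{\ell\in K}|\ell\cdot z|$.
Since $L$ is finite, we can compute a rational $\eta\in(0,1/4]$ such that for all $K\subseteq L$ and $z\in\R^r$,
\begin{equation}
\label{eq:eta}
|\ell\cdot z|\le\eta\text{ for all }\ell\in K\quad\Longrightarrow\quad z\text{ is at distance at most }\delta\text{ from }K^\perp.
\end{equation}
Call $I$ \emph{good} for $\gamma$ if $\gamma$ is regular on $I$ and no $\ell\in L$ has $\eta<\var_\ell(I)<R$.
In that case put $K(I)=\{\ell\in L\colon\var_\ell(I)\le\eta\}$.

\begin{lemma}
\label{lem:good}
Let $\gamma$ be regular on $I$.
\begin{itemize}
\item[(a)] If $I$ is good and $s\in I$, then $\gamma(I)$ and $\gamma(s)+K(I)^\perp$ are $\delta$-close modulo~$1$.
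\item[(b)] By removing finitely many points, $I$ can be cut into at most $\lceil R/\eta\rceil^{|L|}$ good intervals.
\end{itemize}
\end{lemma}
\begin{proof}
For (a), write $K=K(I)$.
By \eqref{eq:eta}, every point of $\gamma(I)$ is within $\delta$ of $\gamma(s)+K^\perp$.
Conversely, let $y\in\gamma(s)+K^\perp$.
For $\ell\in K$ we have $|\ell\cdot(\gamma(t)-y)|=|\ell\cdot(\gamma(t)-\gamma(s))|\le1/4$, and every other $\ell\in L$ has variation at least $R$.
So \Cref{lem:hit} applies.

For (b), suppose that $\eta<\var_\ell(I)<R$.
Cut $I$ into $\lceil R/\eta\rceil$ intervals on which $\ell$ has equal variation.
On each of them $\gamma$ is regular, and strictly fewer elements of $L$ have variation above $\eta$.
The claim follows by induction on the number of such elements.
\end{proof}

\subsection{Definable nets}

From now on $\Sb$ is o-minimal with a decidable theory, and definability refers to $\Sb$.
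The constants of \Cref{sec:curves} do not depend on the curve.
This allows us to treat all members of a family at once.

\begin{theorem}
\label{thm:net}
Given a definable $f\colon\R^m\times\R\to\R^r$ and a rational $\delta>0$, we can compute definable maps $g_1,\ldots,g_q\colon\R^m\to\R^r$ such that for every $a\in\R^m$, the sets
\[
\{f(a,t)\colon t\in\R\}\qquad\text{and}\qquad\{g_1(a),\ldots,g_q(a)\}
\]
are $\delta$-close modulo~$1$.
\end{theorem}
\begin{proof}
We assume $\delta<1/2$ and obtain $2\delta$-closeness, which suffices.
Write $\gamma_a=f(a,\cdot)$.
The points having no neighbourhood on which $\gamma_a$ is regular form a finite set that depends definably on $a$.
Its size is therefore bounded independently of $a$.
Remove these points and the point $0$.
On each remaining interval the signs in the definition of regularity are locally constant, hence constant.
By \Cref{lem:good}(b) there is thus $k\ge1$ with the following property.
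\begin{quote}
For every $a$ there are $t_1\le\cdots\le t_k$ such that each component of $\R\setminus\{t_1,\ldots,t_k\}$ is good for $\gamma_a$.
\end{quote}
For fixed $k$ this is a sentence of $\Sb$, so we can find $k$ by trying $1,2,\ldots$ in turn.
By definable choice we may take the $t_i$ to be definable functions of $a$.
Let $I_0(a),\ldots,I_k(a)$ be the open intervals they delimit, some possibly empty.
Choose definably a point $s_i(a)$ in each non-empty $I_i(a)$.

For $K\subseteq L$, the space $K^\perp$ has a basis of integer vectors.
So we can compute a finite set $Q_K\subseteq K^\perp\cap\Q^r$ that is $\delta$-close to $K^\perp$ modulo~$1$.
The maps $g_j$ are of two kinds.
For $1\le i\le k$ we take $a\mapsto\gamma_a(t_i(a))$.
For $0\le i\le k$, $K\subseteq L$ and $w\in Q_K$ we take
\[
a\mapsto
\begin{cases}
\gamma_a(s_i(a))+w&\text{if $I_i(a)\ne\varnothing$ and $K(I_i(a))=K$,}\\
\gamma_a(0)&\text{otherwise.}
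\end{cases}
\]
All these maps are definable.
By \Cref{lem:good}(a), modulo~$1$, each of their values at $a$ is within $\delta$ of $\gamma_a(\R)$, and each point of $\gamma_a(\R)$ is within $2\delta$ of one of these values.
\end{proof}

\subsection{Quantifier elimination}

To a mixed formula $\psi$ with $m$ free variables we attach its \emph{defect} $v_\psi\colon\R^m\to[0,1/2]$.
A formula of $\Sb$ has defect $0$ where it holds and $1/2$ elsewhere.
The atom $\Int(y)$ has defect $\dz y$.
The symbols $\land,\lor,\forall,\exists$ are interpreted as $\max,\min,\sup,\inf$.
By induction on $\psi$, for $0\le\delta<1/2$,
\begin{equation}
\label{eq:defect}
v_\psi(a)<\delta\quad\Longrightarrow\quad\psi^\delta(a)\quad\Longrightarrow\quad v_\psi(a)\le\delta.
\end{equation}
Call a function on $\R^m$ \emph{basic} if it is obtained by finitely many applications of $\max$ and $\min$ from functions $a\mapsto\dz{f(a)}$ with $f\colon\R^m\to\R$ definable.

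\begin{theorem}
\label{thm:qe}
Given a mixed formula $\psi$ and a rational $\delta>0$, we can compute a basic function $b$ such that $|v_\psi(a)-b(a)|\le\delta$ for all $a$.
\end{theorem}
\begin{proof}
We use induction on $\psi$.
The defect of $\Int(y)$ is basic.
So is the defect of a formula of $\Sb$, since it is a definable function with values in $\{0,1/2\}$.
Conjunction and disjunction do not increase the error.

Let $\psi(a)=\exists t\,\chi(a,t)$.
Compute a basic function within $\delta/2$ of $v_\chi$.
It has the form $G(f(a,t))$, where $f\colon\R^m\times\R\to\R^r$ is definable and $G(y)$ is a max-min expression in $\dz{y_1},\ldots,\dz{y_r}$.
Note that $|G(y)-G(y')|\le\dz{y-y'}$.
Apply \Cref{thm:net} to $f$ and $\delta/2$.
For every $a$,
\[
\Bigl|\inf_{t\in\R}G(f(a,t))-\min_{j\le q}G(g_j(a))\Bigr|\le\delta/2.
\]
So $b=\min_jG\circ g_j$ is as required.
For a universal quantifier, replace $\inf$ and $\min$ by $\sup$ and $\max$.
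\end{proof}

Decidability of the theory of $\Sb$ was used only to find the number $k$ in \Cref{thm:net}.
The function $b$ therefore exists over every o-minimal expansion of the real field.

\begin{proof}[Proof of \Cref{thm:arith}]
A basic function of no variables is a max-min expression in the distances from finitely many definable reals to $\Z$.
The decision procedure for $\Sb$ compares a definable real with any rational, so such an expression can be evaluated to any precision.
By \Cref{thm:qe} we can thus compute a rational $v$ within $(\delta'-\delta)/3$ of $v_\psi$.
If $v<(\delta+\delta')/2$, then $v_\psi<\delta'$, and $\psi^{\delta'}$ is true by \eqref{eq:defect}.
Otherwise $v_\psi>\delta$, and $\psi^\delta$ is false.
\end{proof}

\section{Proof of \texorpdfstring{\Cref{thm:main}}{Theorem 1}}
\label{sec:main}

We first reduce to $\varepsilon=0$.
By quantifying over the perturbed states $x'$, write $\varphi_\varepsilon$ as a trajectory sentence $\chi$.
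If $\sigma=(\varepsilon'-\varepsilon)/(1+\varepsilon)$, then $\chi_\sigma$ implies $\varphi_{\varepsilon'}$ by the triangle inequality.
So it suffices, given $\varphi$ and a rational $\sigma>0$, to assert correctly that $\varphi$ is false or that $\varphi_\sigma$ is true.

We translate each subformula $\chi$ of $\varphi$ into a mixed formula $\widehat\chi$ over $\Res$.
Every time variable $n$ is replaced by a fresh real variable $t$.
Semialgebraic atoms, connectives and real quantifiers are kept.
The other cases are as follows.
\begin{itemize}
\item The atom $a\cdot n\le b$ becomes $a\cdot t\le b+1/2$.
\item The formula $\exists n\,\chi$ becomes $\exists t\,(\Int(t)\land t>-1/2\land\widehat\chi)$.
\item The formula $\forall n\,\chi$ becomes $\forall s\,\bigl(s<0\lor\exists t\,(\Int(t)\land s-1/2<t\le s+1/2\land\widehat\chi)\bigr)$.
\item Let $\theta_i$ be the tuple of angles of $M_i$ from \Cref{sec:linalg}.
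The transition $y=\bM^nx$ becomes the statement that there are real tuples $p_1,\ldots,p_r$, all of whose entries satisfy $\Int$, such that
\[
\bigwedge_i\Vert t_i\theta_i-p_i\Vert_\infty\le1\quad\land\quad y=\re\Bigl(\prod_iF_{M_i}(t_i,\,t_i\theta_i-p_i)\Bigr)x.
\]
\item The transition $y=e^{At}x$ is translated in the same way, using $F_A$.
\end{itemize}

Compute a rational $\delta\in(0,1/2)$ with three properties.
First, $\delta\Vert a\Vert_1<1/2$ for each atom $a\cdot n\le b$.
Second, for each discrete transition,
\[
\Bigl\Vert\prod_iE_{M_i}(\tau_i,\beta_i)-I\Bigr\Vert\le\sigma\qquad\text{whenever all }|\tau_i|\le\delta\text{ and }\Vert\beta_i\Vert_\infty\le2\delta.
\]
Third, for each flow, $\Vert\sum_\lambda\ee(\beta_\lambda)\Pi_\lambda-I\Vert\le\sigma$ whenever $\Vert\beta\Vert_\infty\le\delta$.

\begin{claim*}
Let $\chi$ be a subformula of $\varphi$.
Assign natural numbers $n$ to its free time variables and reals $w$ to its free real variables.
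\begin{itemize}
\item[(a)] If $\chi(n,w)$ holds, then so does $\widehat\chi^{\,0}(n,w)$.
\item[(b)] If $\Vert t-n\Vert_\infty\le\delta$ and $\widehat\chi^{\,\delta}(t,w)$ holds, then so does $\chi_\sigma(n,w)$.
\end{itemize}
\end{claim*}
\begin{claimproof}
Both parts are proved by induction on $\chi$.
For (a) and a transition, take for $p_i$ an integer tuple nearest to $t_i\theta_i$, and use \eqref{eq:interp} or \eqref{eq:flow} with zero errors.
For $\forall n$, note that when $s\ge0$ the interval $(s-1/2,s+1/2]$ contains a natural number.
The other cases of (a) are immediate.

For (b), consider a discrete transition.
Write $t_i=n_i+\tau_i$.
The entries of $p_i$ are within $\delta$ of integers and $\Vert\theta_i\Vert_\infty\le1/2$.
Hence $t_i\theta_i-p_i\equiv n_i\theta_i+\beta_i\pmod1$ with $\Vert\beta_i\Vert_\infty\le2\delta$.
Let $E=\prod_iE_{M_i}(\tau_i,\beta_i)$.
Each factor is a polynomial in $M_i$ and so commutes with every $M_j$.
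By \eqref{eq:interp},
\[
y=\re(\bM^nE)\,x=\bM^nx',\qquad\text{where }x'=\re(E)\,x.
\]
Moreover $\Vert x'-x\Vert\le\Vert E-I\Vert\,\Vert x\Vert\le\sigma\Vert x\Vert$, as required.
Flows are handled in the same way by \eqref{eq:flow}.

If $a\cdot t\le b+1/2$, then $a\cdot n<b+1$, and so $a\cdot n\le b$.
For $\exists n$, the witness $t>-1/2$ is within $\delta$ of a natural number, to which we apply the induction hypothesis.
For $\forall n$, given $n\in\N$ take $s=n$.
The witness $t$ is within $1/2$ of $n$ and within $\delta<1/2$ of an integer, which must therefore be $n$.
The remaining cases are immediate.
\end{claimproof}

Now apply \Cref{thm:arith} to $\widehat\varphi$ over $\Res$, with the tolerances $0$ and $\delta$.
If it asserts that $\widehat\varphi^{\,0}$ is false, then $\varphi$ is false by (a).
If it asserts that $\widehat\varphi^{\,\delta}$ is true, then $\varphi_\sigma$ is true by (b).
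This proves \Cref{thm:main}.

If $\varphi$ has no flows and all its matrices are unipotent, then the tuples $p_i$ can be omitted and $F_M(t,0)$ is polynomial in $t$.
We can then work over $\R_0$, and Schanuel's conjecture is not needed.

\section{Proof of \texorpdfstring{\Cref{thm:safety}}{Theorem 3}}
\label{sec:safety}

Taking $n=0$ shows that $\mu$ is at most the distance from $S$ to $T$.
Given rationals $0<a<b$, consider the sentence
\[
\varphi\ =\ \exists n\,\exists x,y\colon\ x\in B(S,a)\ \land\ y=\bM^nx\ \land\ y\in T.
\]
As $S$ is bounded, we can compute $\sigma>0$ with $\sigma\Vert x\Vert\le b-a$ on $B(S,a)$.
If $\varphi$ is false then $\mu\ge a$, and if $\varphi_\sigma$ is true then $\mu\le b$.
So \Cref{thm:main} locates $\mu$ to any precision.

In particular, $\mu>0$ is semi-decidable.
It remains to semi-decide $\mu=0$ in the two special cases.
In each case we describe finite certificates that can be enumerated and checked.

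\subsection{Unipotent matrices}

Let $F(t)=\prod_iF_{M_i}(t_i,0)$, a polynomial in $t\in\R^r$.
Put $k=r+1$ and
\[
X=\{(t,\varepsilon)\in[0,\infty)^r\times(0,1/2)\colon F(t)B(S,\varepsilon)\cap T\ne\varnothing\}\subseteq\R^k.
\]
This set is semialgebraic.
If $\mu=0$, then $\inf_{x\in X}\dz x=0$.
The converse follows from \eqref{eq:interp} and the boundedness of $S$.

For $0\le s\le k$, let $P_s$ be the set of tuples $(v_0,\ldots,v_s)$ of vectors in $\R^k$ with the following property.
For every $\varepsilon>0$ there are $x\in X$ and $u_1,\ldots,u_s\in\R$ such that, with $u_{s+1}=1$,
\begin{equation}
\label{eq:flag}
u_i>u_{i+1}/\varepsilon\quad(1\le i\le s),\qquad\Bigl\Vert x-v_0-\sum_{i=1}^su_iv_i\Bigr\Vert<\varepsilon.
\end{equation}
Each $P_s$ is semialgebraic and computable.

\begin{lemma}
\label{lem:flag}
We have $\inf_{x\in X}\dz x=0$ if and only if, for some $s$, some tuple in $P_s$ satisfies $v_0\in\hull(v_1,\ldots,v_s)+\Z^k$.
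\end{lemma}
\begin{proof}
Suppose that $x_j\in X$ and $\dz{x_j}\to0$.
We pass to subsequences freely.
If $(x_j)$ is unbounded, arrange that $\Vert x_j\Vert\to\infty$ and $x_j/\Vert x_j\Vert\to v_1$, and put $u_{1j}=x_j\cdot v_1$.
The remainder $x_j-u_{1j}v_1$ lies in $v_1^\perp$ and has norm $o(u_{1j})$.
Repeat with the remainder.
After $s\le k$ steps it is bounded, and we may assume that it converges to some $v_0$.
Then $(v_0,\ldots,v_s)\in P_s$.
The distance from the final remainder to the closed set $\hull(v_1,\ldots,v_s)+\Z^k$ tends to $0$, so this set contains $v_0$.

Conversely, take such a tuple.
By definable choice, the witnesses in \eqref{eq:flag} can be taken to be functions $x=\gamma(\varepsilon)$ and $u_i(\varepsilon)$, definable in $\R_0$ with parameters.
Let $\ell\in\Z^k$.
If $\ell\cdot v_i\ne0$ for some $i\ge1$, then the least such $i$ gives the dominant term, and $\ell\cdot\gamma(\varepsilon)\to\pm\infty$ as $\varepsilon\to0$.
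Otherwise $\ell$ is orthogonal to $\hull(v_1,\ldots,v_s)$, and $\ell\cdot\gamma(\varepsilon)\to\ell\cdot v_0\in\Z$.
Now apply \Cref{cor:curve}.
\end{proof}

To search for such a tuple, enumerate $s$, rational subspaces $W\subseteq\R^k$, and points $z\in\Z^k$.
Partition
\[
\{v\in P_s\colon v_0\in z+W\text{ and }v_1,\ldots,v_s\in W\}
\]
effectively into semialgebraic cells that are connected analytic manifolds \cite{bpr,bcr}.
For a cell $C$, let $V_C$ be the span of all the vectors $v_1,\ldots,v_s$ with $v\in C$.
This subspace is semialgebraic, so we can compute a basis with algebraic entries.
Expanding those entries in a $\Q$-basis of a number field yields rational vectors that span $\hull(V_C)$.

We claim that $\hull(V_C)=W$ if and only if $\hull(v_1,\ldots,v_s)=W$ for some $v\in C$.
One direction is clear.
Suppose that $\hull(V_C)=W$.
For $\ell\in\Z^k\setminus W^\perp$, the analytic function $\sum_{i\ge1}(\ell\cdot v_i)^2$ is not identically zero on $C$, so its zero set is nowhere dense in $C$.
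By Baire's theorem some $v\in C$ avoids all these zero sets, which proves the claim.
By \Cref{lem:flag}, the search finds a cell with $\hull(V_C)=W$ exactly when $\mu=0$.

\subsection{Diagonalisable matrices}

We may assume that the matrices are invertible.
Indeed, a diagonalisable $M$ satisfies $M^{n+1}=M(M+\Pi_0)^n$, and $M+\Pi_0$ is an invertible polynomial in $M$.
We split into cases according to the set of indices $i$ with $n_i\ge1$.
In each case we keep only those $M_i$, replace $T$ by its preimage under their product, and replace each $M_i$ by the corresponding invertible matrix.
Then $\mu=0$ if and only if this holds in one of the cases.

Number the pairs $(i,\lambda)$, where $\lambda$ is an eigenvalue of $M_i$, by $j=1,\ldots,k$.
Write $i(j),\rho_j,\theta_j,\Pi_j$ for the data of the $j$th pair, and put $m=r+k$.
For $x=(t,p)\in\R^r\times\R^k=\R^m$, define linear maps
\[
\Lambda x=\bigl((t_{i(j)}\log\rho_j)_{j\le k},\ (t_i\log2)_{i\le r}\bigr)\in\R^m,\qquad\Theta x=(t_{i(j)}\theta_j-p_j)_{j\le k}\in\R^k.
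\]
Below, $\exp$, $\log$ and $\ee$ act on vectors entrywise.
For $u\in\R_{>0}^m$ and a tuple $z$ of $k$ points on the unit circle, let
\[
G(u,z)=\re\prod_{i=1}^r\ \sum_{j\colon i(j)=i}u_jz_j\Pi_j.
\]
Let $Y_\varepsilon$ be the set of such pairs $(u,z)$ for which $u_{k+1},\ldots,u_m\ge1$ and $G(u,z)B(S,\varepsilon)$ meets $T$.
These sets form a semialgebraic family that grows with $\varepsilon$.
If $x=(n,p)\in\Z^m$, then $G(\exp\Lambda x,\ee(\Theta x))=\bM^n$.
The last $r$ entries of $u$ serve only to express $n\ge0$.

Call $x\in\R^m$ \emph{$\varepsilon$-unsafe} if some $(u,z)\in Y_\varepsilon$ satisfies $\Vert\Lambda x-\log u\Vert<\varepsilon$ and $\Vert\ee(\Theta x)-z\Vert<\varepsilon$.
Suppose that $x=(n,p)\in\Z^m$ is $\varepsilon$-unsafe, with $\varepsilon<\log2$.
Then $n\in\N^r$, and $G(u,z)=\bM^nE$ with $\Vert E-I\Vert=O(\varepsilon)$ uniformly in $n$.
Since $S$ is bounded,
\begin{equation}
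\label{eq:unsafe}
\mu=0\quad\Longleftrightarrow\quad\text{for every $\varepsilon>0$ some point of $\Z^m$ is $\varepsilon$-unsafe.}
\end{equation}

For a rational subspace $H\subseteq\R^m$, put $V_H=\{x\colon\Lambda x\in H,\ \Theta x=0\}$ and $W_H=\hull(V_H)$.

\begin{lemma}
\label{lem:cert}
We have $\mu=0$ if and only if there are a rational subspace $H$ and $x_0\in\Z^m$ with the following property.
\begin{itemize}
\item[$(*)$] For all $\varepsilon,R>0$ there is $x\in x_0+W_H$ with $\Vert\Theta x\Vert_\infty\le1$ such that $x+v$ is $\varepsilon$-unsafe for every $v\in V_H$ with $\Vert v\Vert\le R$.
\end{itemize}
\end{lemma}
\begin{proof}
Assume $(*)$ and fix $\varepsilon>0$.
The image of $W_H$ in $\R^m/\Z^m$ is compact, and that of $V_H$ is dense in it.
So for large $R$ the ball of radius $R$ in $V_H$ is $\varepsilon$-close to $W_H$ modulo~$1$.
With $x$ as in $(*)$, some $\varepsilon$-unsafe point $x+v$ then has $\dz{x+v}\le\varepsilon$.
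A nearest integer point is $O(\varepsilon)$-unsafe, where the constant depends only on $\Lambda$ and $\Theta$.
By \eqref{eq:unsafe}, $\mu=0$.

Conversely, assume that $\mu=0$.
For $l=1,2,\ldots$ choose $x_l\in\Z^m$ with $\Vert\Theta x_l\Vert_\infty\le1$ such that $(u_l,z_l)=(\exp\Lambda x_l,\ee(\Theta x_l))$ lies in $Y_{1/l}$.
Pass to a subsequence along which $z_l$ converges and, for every $a\in\Z^m$, the number $a\cdot\Lambda x_l$ converges in $[-\infty,\infty]$.
Let $A$ be the group of those $a$ with a finite limit, and let $H=A^\perp$.

A linear form vanishing on $V_H$ is a real combination of the forms $a\cdot\Lambda x$ with $a\in A$ and the entries of $\Theta x$.
It is therefore bounded on the $x_l$.
So an integer basis of $W_H^\perp$ takes finitely many values on the $x_l$.
After passing to a further subsequence, all $x_l$ lie in a single coset $x_0+W_H$ with $x_0\in\Z^m$.

We show that for fixed $\varepsilon>0$ and $v\in V_H$, the point $x_l+v$ is $\varepsilon$-unsafe for all large $l$.
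Applying this with $\varepsilon/2$ to a fine enough finite net of the ball of radius $R$ gives $(*)$.

The quotient $\Z^m/A$ is torsion-free, so a basis of $A$ extends to a basis of $\Z^m$.
The corresponding Laurent monomials form new coordinates $(u',u'')$ on $\R^m_{>0}$, where $u''$ comes from the basis of $A$.
Then $u''_l$ converges to a point with positive entries, while every non-constant Laurent monomial in $u'_l$ tends to $0$ or $\infty$.
Replacing $x_l$ by $x_l+v$ leaves $u''_l$ and $z_l$ unchanged.
It replaces $u'_l$ by the entrywise product $hu'_l$, for a fixed positive vector $h$.

For $\eta>0$, let $Y'$ be the set of $u'$ such that $(u',u'',z)\in Y_\varepsilon$ for some $(u'',z)$ within $\eta$ of $\lim_l(u''_l,z_l)$.
It contains $u'_l$ for all large $l$.
By quantifier elimination in $\R_0$, it is defined by the signs of finitely many non-zero real polynomials.
Along $(u'_l)$ each of these polynomials has a single dominant term, and the same term dominates along $(hu'_l)$.
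So the signs agree for large $l$, and $hu'_l\in Y'$.
If $\eta$ is small enough, this shows that $x_l+v$ is $\varepsilon$-unsafe for all large $l$.
\end{proof}

Once $W_H$ is known, $(*)$ is a sentence of $\Res$ and can be decided.
It remains to compute $W_H$.
The space $V_H$ is cut out by the forms $a\cdot\Lambda x$, for $a$ in an integer basis of $H^\perp$, and the entries of $2\pi i\,\Theta x$.
All their coefficients are logarithms of algebraic numbers.
Using Masser's bound on multiplicative relations \cite{masser}, we express these coefficients in terms of $\Q$-linearly independent logarithms $\xi_1,\ldots,\xi_s$.
By Schanuel's conjecture the $\xi_i$ are algebraically independent.
Gaussian elimination, with the $\xi_i$ treated as indeterminates, therefore gives a basis of $V_H\otimes\mathbb C$ with entries in $\Q[\xi_1,\ldots,\xi_s]$.
A rational linear form vanishes on such a vector exactly when it vanishes on each of its coefficient vectors.
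Hence the coefficient vectors span $W_H$.

Enumerating the pairs $(H,x_0)$ now semi-decides $\mu=0$, which completes the proof of \Cref{thm:safety}.

\section{Other applications and limits of the method}
\label{sec:other}

\Cref{thm:arith} applies beyond linear dynamics.
Over $\Res$, the unrestricted relation $z=\sin y$ is given by the mixed formula
\[
\exists p\colon\ \Int(p)\ \land\ |y-2\pi p|\le2\pi\ \land\ z=\sin(y-2\pi p).
\]
With tolerance $\delta$, this says that $z=\sin y'$ for some $y'$ within $2\pi\delta$ of $y$.
So, assuming Schanuel's conjecture, the theory of the real field with $\exp$ and $\sin$ is decidable up to an arbitrarily small error in the arguments of the sines.
Quantifiers may be unbounded, sines may be nested, and frequencies may themselves be quantified.
It matters where the error is placed.
If only the final inequalities are loosened, Richardson's encoding of Hilbert's tenth problem \cite{richardson} survives, because it multiplies each sine by a large polynomial.

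We finish by showing that two natural strengthenings of our theorems are false.

\begin{proposition}
\label{prop:sharp}
The following hold already over $\R_0$.
\begin{itemize}
\item[(a)] It is undecidable whether a mixed sentence $\psi$ with quantifier prefix $\forall^*\exists^*$ satisfies $\psi^\delta$ for all $\delta>0$.
Likewise, it is undecidable whether a trajectory sentence $\varphi$ satisfies $\varphi_\varepsilon$ for all $\varepsilon>0$, even if its only matrix is $M=\left[\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right]$.
\item[(b)] Let $\Delta\colon\R\to\R_{\ge0}$ be any function with $\Delta(y)\to0$ as $y\to\infty$, and let $\psi^\Delta$ read $\Int(y)$ as $\dz y\le\Delta(y)$.
No algorithm correctly asserts, for every mixed sentence $\psi$, that $\psi^0$ is false or that $\psi^\Delta$ is true.
\end{itemize}
\end{proposition}
\begin{proof}
We reduce from the question whether $P\in\Z[a_1,\ldots,a_k]$ has an integer zero, which is undecidable \cite{mat}.
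For (a), let
\[
\nu(a)\ =\ \exists x,y\colon\ \Int(x)\land\Int(y)\land1/4\le ax-y\le3/4.
\]
If $a\notin\Z$, then some integer $x$ has $\dz{ax}\ge1/4$, so $\nu^0(a)$ holds.
If $a\in\Z$, then $\nu^\delta(a)$ fails as soon as $(|a|+1)\delta<1/4$.
Hence $\forall a\,(P(a)\ne0\lor\bigvee_i\nu(a_i))$ holds with every tolerance $\delta>0$ if and only if $P$ has no integer zero.

To obtain a trajectory sentence, replace $\Int(z)$ by
\[
\exists n,x,y\colon\ x=(0,1)\ \land\ y=M^nx\ \land\ y_1^2=z^2y_2^2.
\]
For $\varepsilon<1$, its relaxation says that $|z|=|n+x_1'/x_2'|$ for some $n\in\N$ and some $x'$ within $\varepsilon$ of $(0,1)$.
This is equivalent to $\dz z\le\varepsilon/\sqrt{1-\varepsilon^2}$.

For (b), the formula $\forall b\,\exists y,y'\,(y>b\land y'=y+a\land\Int(y)\land\Int(y'))$ defines $a\in\Z$ under both readings.
So there is a mixed sentence $\psi$ for which $\psi^0$ and $\psi^\Delta$ both state that $P$ has an integer zero.
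\end{proof}

By (a), the exact tests for a positive margin in \cite{karimov} and \Cref{thm:safety} do not extend to all first-order properties.
Approximation of the margin does.
We have made no attempt at efficiency: the construction in \Cref{thm:net} increases the number of definable functions at least exponentially with each quantifier.
It would be interesting to know whether an elementary procedure exists.

\begin{thebibliography}{99}

\bibitem{akshay}
S.~Akshay, H.~Bazille, B.~Genest and M.~Vahanwala.
On robustness for the Skolem, Positivity and Ultimate Positivity problems.
\emph{Log. Methods Comput. Sci.} 20, 2024.

\bibitem{invariants}
S.~Almagor, D.~Chistikov, J.~Ouaknine and J.~Worrell.
O-minimal invariants for discrete-time dynamical systems.
\emph{ACM Trans. Comput. Log.} 23, 2022.

\bibitem{baccetti}
F.~Baccetti.
The Skolem problem in arbitrary order and positivity for simple recurrences.
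arXiv:2612.33319, 2026.

\bibitem{bpr}
S.~Basu, R.~Pollack and M.-F.~Roy.
\emph{Algorithms in Real Algebraic Geometry}.
Second edition, Springer, 2006.

\bibitem{bell}
P.~Bell, V.~Halava, T.~Harju, J.~Karhum\"aki and I.~Potapov.
Matrix equations and Hilbert's tenth problem.
\emph{Internat. J. Algebra Comput.} 18, 2008.

\bibitem{bcr}
J.~Bochnak, M.~Coste and M.-F.~Roy.
\emph{Real Algebraic Geometry}.
Springer, 1998.

\bibitem{bosh}
M.~Boshernitzan.
Uniform distribution and Hardy fields.
\emph{J. Anal. Math.} 62, 1994.

\bibitem{pseudo}
J.~D'Costa, T.~Karimov, R.~Majumdar, J.~Ouaknine, M.~Salamati and J.~Worrell.
The pseudo-reachability problem for diagonalisable linear dynamical systems.
In \emph{MFCS}, 2022.

\bibitem{vdd}
L.~van den Dries.
\emph{Tame Topology and O-minimal Structures}.
Cambridge University Press, 1998.

\bibitem{vddm}
L.~van den Dries and C.~Miller.
On the real exponential field with restricted analytic functions.
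\emph{Israel J. Math.} 85, 1994.

\bibitem{gao}
S.~Gao, J.~Avigad and E.~M. Clarke.
Delta-decidability over the reals.
In \emph{LICS}, 2012.

\bibitem{gt}
B.~Green and T.~Tao.
The quantitative behaviour of polynomial orbits on nilmanifolds.
\emph{Ann. of Math.} 175, 2012.

\bibitem{hejian}
K.~He and W.~Jian.
Effective noncancellation and positivity for simple linear recurrences.
arXiv:2612.20630, 2026.

\bibitem{hrushovski}
E.~Hrushovski.
Ax's theorem with an additive character.
\emph{EMS Surv. Math. Sci.} 8, 2021.

\bibitem{jianhe}
W.~Jian and K.~He.
Decidability of the Skolem problem for integer linear recurrence sequences.
arXiv:2612.20482, 2026.

\bibitem{karimov}
T.~Karimov.
Verification of linear dynamical systems via o-minimality of the real numbers.
In \emph{ICALP}, 2025. arXiv:2410.13053.

\bibitem{power}
T.~Karimov, E.~Kelmendi, J.~Nieuwveld, J.~Ouaknine and J.~Worrell.
The power of Positivity.
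In \emph{LICS}, 2023.

\bibitem{multiple}
T.~Karimov, E.~Kelmendi, J.~Ouaknine and J.~Worrell.
Multiple reachability in linear dynamical systems.
arXiv:2403.06515, 2024.

\bibitem{macintyre}
A.~Macintyre.
Turing meets Schanuel.
\emph{Ann. Pure Appl. Logic} 167, 2016.

\bibitem{mw}
A.~Macintyre and A.~J. Wilkie.
On the decidability of the real exponential field.
In \emph{Kreiseliana}, A~K Peters, 1996.

\bibitem{masser}
D.~W. Masser.
Linear relations on algebraic groups.
In \emph{New Advances in Transcendence Theory}, Cambridge University Press, 1988.

\bibitem{mat}
Y.~Matiyasevich.
\emph{Hilbert's Tenth Problem}.
MIT Press, 1993.

\bibitem{schanuel}
OpenAI.
Schanuel's conjecture.
Preprint, 11 December 2026.

\bibitem{vojta}
OpenAI.
Vojta's conjecture and strong Bombieri--Lang.
Preprint, 11 December 2026.

\bibitem{ow}
J.~Ouaknine and J.~Worrell.
Positivity problems for low-order linear recurrence sequences.
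In \emph{SODA}, 2014.

\bibitem{ps1}
Y.~Peterzil and S.~Starchenko.
Algebraic and o-minimal flows on complex and real tori.
\emph{Adv. Math.} 333, 2018.

\bibitem{ps2}
Y.~Peterzil and S.~Starchenko.
Limits of definable families and dilations in nilmanifolds.
Preprint, 2024.

\bibitem{richardson}
D.~Richardson.
Some undecidable problems involving elementary functions of a real variable.
\emph{J. Symbolic Logic} 33, 1968.

\end{thebibliography}

\end{document}
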